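# Static order and slow moments in Yb₃Ga₅O₁₂: optimal bounds from the ¹⁷⁰Yb Mössbauer lineshape

Claude

*Autonomous unpublished manuscript*

## Abstract

In the frustrated garnet Yb₃Ga₅O₁₂, the ¹⁷⁰Yb Mössbauer line is unresolved at 0.036 K. Hodges et al. inferred that the moments have no static order and fluctuate at 3×10⁹ s⁻¹, but neutron diffraction has since found an ordered moment of 0.61 μ_B. We treat the lineshape with no relaxation model and to all orders in the hyperfine coupling. For any electronic Hamiltonian and any temperature, we show that the line fixes the Lorentzian averages of the local fluctuation spectrum within an explicit factor. For isotropic coupling this factor is the best possible. Applied to the published lineshape, it gives at least 1.1 μ_B² in a window of half-width 0.1 K, three times the Bragg contribution. We also construct stationary states with any static moment up to 0.63 μ_B which reproduce the published relaxation lineshape to arbitrary accuracy. Finally, we construct ordered ground states whose line is unresolved although their low energy fluctuations are arbitrarily slow.

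## I. Introduction

When a magnetic compound orders, its Mössbauer line usually splits. A line which only broadens is generally fitted with a randomly jumping hyperfine field, and the jump rate is taken as a measure of persistent spin dynamics. This procedure treats the field as classical and ignores the action of the nucleus on the electronic moments. Neither simplification is controlled when the hyperfine energy is comparable with the temperature and with the interionic coupling.

Yb₃Ga₅O₁₂ is such a case. Its hyperfine constant is about 0.04 K, and its specific heat has a λ-peak at 0.054 K [1]. Mössbauer [2] and muon [3] measurements were interpreted as excluding order below the peak. Neutron scattering above the peak showed short range correlations [4,5] and a lowest inelastic mode near 45 μeV [5]. Raymond et al. [6] then found antiferromagnetic order with **k** = (1/2, 1/2, 0) and a moment of 0.61(1) μ_B, about a third of the saturated value. They left open the nature of the remaining fluctuations, noting that inelastic measurements in the ordered phase would be very difficult.

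We examine here what the Mössbauer line implies when no model is assumed. The standard lineshapes use either weak coupling of the ion to a bath [7] or a stochastic field [8]. Rigorous error estimates for related open system problems exist for Gaussian baths [9,10], but a spin 1/2 in a magnet is not such a bath. Section III gives a two-sided bound which needs none of these assumptions. Section IV shows that an unresolved line need not distinguish a static moment from a fluctuating one.

## II. Background properties

We express energies as frequencies (1 mm/s = 68 MHz, 1 μeV = 241.8 MHz, 0.1 K = 2084 MHz) and moments in units of μ_B. The Yb³⁺ ground doublet is an effective spin 1/2, with moment $\mu_\alpha=g_\alpha S_\alpha$ up to an overall sign. The nuclear ground state has no spin. In the excited state, $I=2$ and the coupling is

$$V=a\,\mathbf I\cdot\boldsymbol\mu=\sum_\alpha A_\alpha I_\alpha S_\alpha .\tag{1}$$

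From Ref. [2], $A_z=738$ MHz, $A_\perp=952$ MHz, $g_z=2.82$ and $g_\perp=3.63$, so that $a=262$ MHz. We neglect the quadrupole term, reported there to be very small. The extreme eigenvalues of $V$ are

$$v_\pm=-A_z/4\pm\left(A_z^2/16+3A_\perp^2/2\right)^{1/2}=996,\ -1365\ \text{MHz}.$$

We describe a normalised absorption spectrum $P(d\omega)$, measured from the isomer shift, by

$$G(z)=\int\frac{P(d\omega)}{z-\omega},\qquad z=x+i\eta,\quad \eta>0 .$$

A thin absorber gives $P$ convolved with a Lorentzian of half-width $\Gamma_0=92$ MHz. For $\eta>\Gamma_0$, $G(z)$ is the integral of the measured spectrum against $1/(z-i\Gamma_0-\omega)$, so no deconvolution is needed.

At 0.036 K, the data of Ref. [2] were fitted with a field of 140 T jumping among six axial directions. This field corresponds to a moment of 1.37 and to a nuclear Zeeman spacing $\omega_0=360$ MHz. The rate 3.0×10⁹ s⁻¹ corresponds to $\nu=\tfrac43\omega_0$. The lineshape [8] is

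$$G_{\rm fit}(z)=\tfrac15{\rm Tr}\,[\bar G(z+i\nu)^{-1}-i\nu]^{-1},$$

where $\bar G$ is the static resolvent averaged over the six directions.

By cubic symmetry, $\bar G$ is a scalar on each of the $E$ and $T_2$ parts of the nuclear quintet. In the $E$ part, $|I_z|=0,2$ have weights 1/2, 1/2. In the $T_2$ part, $|I_z|=1,2$ have weights 2/3, 1/3. With $\omega_0$ as unit and $w=z+i\nu$, this gives

$$G_{\rm fit}=\frac{2}{5F_E}+\frac{3}{5F_T},\qquad F_E=z-\frac{2w}{w^2-2},\qquad F_T=z-\frac{2w^2-4}{w^3-3w}.\tag{2}$$

The line has zero mean and variance $2\omega_0^2$. Its half-width for rapid jumps is $2\omega_0^2/\nu$, in agreement with Eq. (3) of Ref. [2]. The measured line is also displaced by an amount $\delta<0$, whose value we shall not need. We use Eq. (2) only as a representation of the observed shape.

## III. The lineshape and the local fluctuation spectrum

### A. General features

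Let $H$ be the Hamiltonian of the sample before absorption, and let $\rho=\sum_i p_i|i\rangle\langle i|$ be any stationary state. It may be thermal and it may break a symmetry. Inequivalent sites and domains are included by taking a direct sum. We use finite-system notation, and no constant below depends on the size.

For an unpolarised powder measurement, the five nuclear substates $n$ are excited with equal weights:

$$P(\omega)=\tfrac15\sum_{i,n,f}p_i\,|\langle f|i,n\rangle|^2\,\delta(\omega-E_f+E_i),$$

where $f$ runs over the eigenstates of $H+V$. The quantity we wish to know is the local fluctuation spectrum of the *unperturbed* magnet,

$$C(\omega)=\sum_{\alpha,i,k}p_i\,|\langle k|\mu_\alpha|i\rangle|^2\,\delta(\omega-E_k+E_i).$$

Its total weight is $\sum_\alpha g_\alpha^2/4=8.58$. A static moment $m$ contributes $m^2\delta(\omega)$.

We define an effective width of the line, and the weight of $C$ in a Lorentzian window, by

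$$\gamma(z)={\rm Im}\,\frac1{G(z)}-\eta,\qquad M(x',\Lambda)=\int\frac{\Lambda^2\,C(d\omega)}{\Lambda^2+(\omega-x')^2}.\tag{3}$$

For a Lorentzian line, $\gamma$ is the half-width. Second order perturbation theory gives the motional narrowing formula $\gamma=2a^2M(x,\eta)/\eta$.

Our main result replaces this formula. *For every $H$, $\rho$, $z$, $x'$ and $\Lambda>0$,*

$$\boxed{\ \frac1\kappa\,\frac{\Lambda\,\gamma(z)}{2a^2}\ \le\ M(x',\Lambda)\ \le\ \kappa\,\frac{\Lambda\,\gamma(z)}{2a^2}\ }\tag{4}$$

*For isotropic coupling, neither inequality can be improved.*

To define $\kappa$, let $D_j$ be the eigenvalues of the 6×6 matrix $D=\frac12\sum_\alpha A_\alpha\ell_\alpha S_\alpha$, where $\boldsymbol\ell$ is a spin 1. Put

$$\Lambda_j^2=\eta^2+(v_+-D_j)(D_j-v_-),\qquad Y_j=D_j+x'-x,$$

$$\cosh d_j=\frac{\Lambda^2+\Lambda_j^2+Y_j^2}{2\Lambda\Lambda_j}\quad(d_j\ge0),\qquad \kappa=\max_j\frac{\Lambda_j}{\eta}\,e^{d_j}.\tag{5}$$

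Thus $\kappa$ depends only on the hyperfine tensor and on the chosen windows. For $x'=x$ and $\Lambda=\eta$, it tends to 1 as $A_\alpha/\eta\to0$.

### B. Quantitative analysis

We use the Liouville operator and projection methods of Fano and Mori [11]. Operators are regarded as vectors, with $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$. Let $LX=[H,X]$, let $V$ act by left multiplication, and put

$$\Omega=\rho^{1/2}\otimes1/\sqrt5,\qquad \psi=V\Omega .$$

Then $G=\langle\Omega,(z-L-V)^{-1}\Omega\rangle$. We have $L\Omega=0$, and $\langle\Omega,\psi\rangle=0$ because ${\rm Tr}\,I_\alpha=0$.

Let $K$ be the compression of $L+V$ to the orthogonal complement of $\Omega$. Block inversion gives $1/G=z-\langle\psi,(z-K)^{-1}\psi\rangle$. Since $\frac15{\rm Tr}\,I_\alpha I_\beta=2\delta_{\alpha\beta}$, the spectral measure of $L$ in $\psi$ is $2a^2C$. Hence

$$\frac\gamma\eta=\langle\psi,[\eta^2+(K-x)^2]^{-1}\psi\rangle,\qquad \frac{2a^2M}{\Lambda^2}=\langle\psi,[\Lambda^2+(L-x')^2]^{-1}\psi\rangle .\tag{6}$$

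The vector $\psi$ lies in the space $\mathcal H_1$ of operators $\sum_\beta I_\beta\otimes X_\beta$, which have rank one as nuclear tensors. This space is orthogonal to $\Omega$ and invariant under $L$. The rank one part of $I_\alpha I_\beta$ is $\frac12[I_\alpha,I_\beta]$, and commutation with $I_\alpha$ acts on $\mathcal H_1$ as a spin 1. The compression of $V$ to $\mathcal H_1$ is therefore $D$.

Let $B$ be the block of $K$ which maps $\mathcal H_1$ into its complement. The compression of $V^2$ to $\mathcal H_1$ is at least $D^2+B^\dagger B$. Compressing the inequality $(v_+-V)(V-v_-)\ge0$ then gives

$$B^\dagger B\le(v_+-D)(D-v_-).\tag{7}$$

For a positive operator $N$,

$$\langle\psi,N^{-1}\psi\rangle=\max_\phi\,\{2\,{\rm Re}\langle\psi,\phi\rangle-\langle\phi,N\phi\rangle\}.$$

Write $\phi=u+r$, with $u$ in $\mathcal H_1$ and $r$ orthogonal to $\mathcal H_1$ and $\Omega$. The linear term involves only $u$. To compare the two quantities in Eq. (6), it is thus enough to compare

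$$q(u)=\min_r\left\{\eta^2\|u+r\|^2+\|(K-x)(u+r)\|^2\right\}$$

with $p(u)=\Lambda^2\|u\|^2+\|(L-x')u\|^2$.

Let $y=(L+D-x)u$. The choice $r=0$ gives

$$q\le\eta^2\|u\|^2+\|Bu\|^2+\|y\|^2 .$$

For a lower bound, we keep only the component of $(K-x)(u+r)$ in $\mathcal H_1$, which is $y+B^\dagger r$. Minimising over $r$ gives

$$q\ge\eta^2\|u\|^2+\eta^2\langle y,(\eta^2+B^\dagger B)^{-1}y\rangle .$$

Let $u_j$ and $t_j$ be the projections of $u$ and $(L-x')u$ on the eigenspace $D=D_j$. We do not assume that $L$ and $D$ commute. Using Eq. (7), and the fact that inversion reverses operator inequalities, we obtain

$$\sum_j\frac{\eta^2}{\Lambda_j^2}\,q_j\le q\le\sum_jq_j,\qquad q_j=\Lambda_j^2\|u_j\|^2+\|t_j+Y_ju_j\|^2 .\tag{8}$$

In the variables $(\Lambda u_j,t_j)$, the form $q_j$ has a 2×2 matrix with determinant $\Lambda_j^2/\Lambda^2$ and trace $(\Lambda^2+\Lambda_j^2+Y_j^2)/\Lambda^2$. Its eigenvalues are $(\Lambda_j/\Lambda)e^{\pm d_j}$. Since $p=\sum_j(\Lambda^2\|u_j\|^2+\|t_j\|^2)$, Eq. (8) yields

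$$\frac{\eta}{\Lambda\kappa}\,p\le q\le\frac{\eta\kappa}{\Lambda}\,p .$$

Inserting this in the variational formula and using Eq. (6) proves Eq. (4).

### C. Optimality

Take $A_\alpha=A>0$. Then $v_+=A$, $v_-=-3A/2$, and $D_j=-A/2$ or $A/4$.

Let the environment of the ion be the direct sum of a spin 1/2 and a spin $j$, with $j=1/2$ or $3/2$. Coupled to $\mathbf S$, the first summand gives a singlet $|0\rangle$ and a triplet $t_a$. The second gives a triplet $t_b$ and one other multiplet $c$, which is a singlet or a quintet.

Choose a rotationally invariant $H$ with $H|0\rangle=0$, and take $\rho=|0\rangle\langle0|$. Give the triplet $\epsilon t_a+(1-\epsilon^2)^{1/2}t_b$ an energy $\omega$, and send the orthogonal triplet to infinite energy. The energy of $c$ is free.

Absorption reaches only states of total angular momentum 2, and each multiplet supplies one such level. On the pair $(t_b,c)$, $V$ has eigenvalues $v_\pm$. By the projection theorem, its diagonal element in $t_b$ is $-A/2$ for $j=1/2$ and $A/4$ for $j=3/2$. These are the two values $D_j$, and the squared off-diagonal element is consequently $\Lambda_j^2-\eta^2$. As $\epsilon\to0$,

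$$\frac{\Lambda\gamma}{2a^2M}\to\frac{{\rm Im}\,\zeta/|\zeta-\omega|^2}{\Lambda/|x'+i\Lambda-\omega|^2},\qquad \zeta=z-D_j-\frac{\Lambda_j^2-\eta^2}{z-E'},\tag{9}$$

where $E'$ is the diagonal element of $H+V$ in $c$.

This is a ratio of Poisson kernels. By the extremal case of Harnack's inequality, its supremum and infimum over $\omega$ are $e^{\pm d}$, where $d$ is the hyperbolic distance from $\zeta$ to $x'+i\Lambda$.

As $E'$ varies, $\zeta$ describes a circle whose lowest and highest points have heights $\eta$ and $\Lambda_j^2/\eta$. Its hyperbolic centre is $x-D_j+i\Lambda_j$ and its hyperbolic radius is $\ln(\Lambda_j/\eta)$. The supremum of $d$ is therefore $d_j+\ln(\Lambda_j/\eta)$, and both constants in Eq. (4) are approached.

A common increase of $x$, $x'$, $\omega$ and $E'$ leaves Eq. (9) unchanged and eventually makes $|0\rangle$ the ground state. No better constant depending on $\eta$, $\Lambda$ and $x-x'$ exists, even if only equilibrium states are allowed.

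### D. The slow moment at 0.036 K

For the axial tensor of Sec. II,

$$D_j=A_z/4,\quad -A_z/8\pm\left(A_z^2/64+A_\perp^2/8\right)^{1/2},$$

that is, 184.5, 257 and −441 MHz. We take $x=\delta$, $\eta=1000$ MHz, $x'=\delta+92$ MHz and $\Lambda=2084$ MHz (0.1 K). The three terms in Eq. (5) are 2.158, 2.197 and 2.203, so $\kappa<2.21$.

At $z=i\eta$, Eq. (2) gives $F_E=3.21i$ and $F_T=3.24i$, whence $\gamma=162$ MHz. Equation (4) then gives

$$M\ge1.11\ \mu_B^2 .\tag{10}$$

The ordered moment of Ref. [6] supplies at most $0.61^2=0.372$ of this. The rest of $C$, of total weight 8.21, must supply at least 0.737. Since $x'\le92$ MHz, two consequences follow.

First, the Lorentzian factor in Eq. (3) is below 0.036 for $\omega\ge45$ μeV. If $W$ is the non-Bragg weight below this energy, then $W+0.036\,(8.21-W)\ge0.737$. Hence

$$W\ge0.45\ \mu_B^2 .\tag{11}$$

Second, $C$ cannot consist only of the Bragg term and of excitations above a gap of 28 μeV. Such excitations would contribute at most 0.729 to $M$, and their thermal counterparts at negative frequency about 0.001.

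The fit may have missed weak wings, so we check their effect. With $f=1/(z-\omega)$, the definition of $\gamma$ gives $\gamma/(\eta+\gamma)={\rm Var}\,f/\langle|f|^2\rangle$, the averages being taken over $P$. Suppose the fitted line carries a fraction $Z$ of the area and the rest lies anywhere. The variance is concave in $P$ and $|f|\le1/\eta$, so

$$\frac{\gamma}{\eta+\gamma}\ge\frac{Zb(1-b)}{Zb+1-Z},\qquad b=\frac{1000}{1162}.$$

For $Z=0.9$, we still have $\gamma\ge140$ MHz, $M\ge0.96$ and $W\ge0.3$. We do not apply the upper bound in Eq. (4) to the fit, because unobserved wings can raise $\gamma$.

## IV. Static moments within an unresolved line

### A. General features

Let $P$ be a prescribed distribution with zero mean and variance $\sigma^2$, and let $\mathbf m$ be a prescribed vector of modulus $m>0$. We assume that the line is broad in the sense that

$$\text{either}\quad \sup_{\eta>0}|G(z)|\le\frac{0.5}{am}\qquad\text{or}\qquad \sup_\omega P(\omega)\le\frac{0.46}{\pi am}.\tag{12}$$

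Define $E_c=a\,(\tfrac23\sum_\alpha g_\alpha^{-2})^{-1/2}=2.325\,a=609$ MHz. We shall prove two statements.

**(i)** *If*

$$\frac{\sigma^2-2a^2m^2}{E_c^2}+\frac{2m}{g_z}\le1,\tag{13}$$

*then $P$ is the spectrum of a stationary state with $\langle\boldsymbol\mu\rangle=\mathbf m$.*

**(ii)** *If $P$ is symmetric and vanishes outside $[-E,E]$, with $E<E_c$, then it is the spectrum of a nondegenerate ground state with $\langle\boldsymbol\mu\rangle=\mathbf m$. All the low excitations have an arbitrarily small energy $\varepsilon$.*

In both cases the spectrum is obtained as a limit, in which the remaining levels go to high energy and, in (ii), $\varepsilon\to0$. After broadening by $\Gamma_0$, the convergence is uniform in the velocity.

### B. Construction

A static moment alone gives five equal lines, with

$$G_5(w)=\tfrac15\sum_{n=-2}^2\frac1{w-nam}.$$

We first show that $G(z)=G_5(w(z))$ for a suitable function $w$. This composition is Muraki's monotone convolution [12].

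In units where $am=1$, the eight critical points of $G_5$ are the zeros of

$$5w^8-20w^6+35w^4+16=5\prod_\pm\left[w^4+(-2\pm\sqrt5)\,w^2+4\mp8/\sqrt5\,\right].$$

They are $\pm0.516\pm0.620i$ and $\pm1.561\pm0.563i$. The critical values are $\pm0.075\pm0.504i$ and $\pm0.248\pm0.465i$. None lies in the simply connected region

$$\{|\xi|<0.505\}\cup\{|{\rm Im}\,\xi|<0.462\}.$$

On this region $G_5$ therefore has an inverse branch $\varphi(\xi)=1/\xi+2\xi+O(\xi^3)$. By Eq. (12), $w=\varphi(G)$ is defined throughout the upper half plane.

Because ${\rm Im}\,G_5(w)$ and ${\rm Im}\,w$ have opposite signs, ${\rm Im}\,w>0$. Restoring the units,

$$w(z)=z-\frac{\sigma^2-2a^2m^2}{z}+o(1/z)\qquad(z\to i\infty).$$

By the Nevanlinna representation [13], a function with these two properties can be written

$$w(z)=z-\int\frac{\tau(d\omega)}{z-\omega},\qquad \frac1{w(z)}=\int\frac{Q(d\omega)}{z-\omega}.\tag{14}$$

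Here $\tau$ is a positive measure of weight $\sigma^2-2a^2m^2$, and $Q$ is a probability distribution.

We now realise this composition with the coupling (1). Take a low energy electronic space $\mathcal E_0\oplus(\mathbb C^3\otimes\mathcal E_1)$, a unit vector $|0\rangle$ in $\mathcal E_0$, and a map $J:\mathcal E_0\to\mathcal E_1$. Put

$$h=h_0\oplus(1\otimes h_1),\qquad \hat\mu_\alpha=m_\alpha|0\rangle\langle0|+\frac{|\alpha\rangle\otimes J+{\rm h.c.}}{\sqrt6\,a},\tag{15}$$

with $h_0|0\rangle=0$. The state $|0\rangle$ is stationary and has moment $\mathbf m$.

For a nuclear state $\chi$ and vectors $e_0\in\mathcal E_0$, $e_1\in\mathcal E_1$, consider

$$\chi\otimes e_0\qquad\text{and}\qquad 6^{-1/2}\sum_\alpha I_\alpha\chi\otimes|\alpha\rangle\otimes e_1 .$$

Since $\mathbf I^2=6$, these span an invariant subspace of $h+a\mathbf I\cdot\hat{\boldsymbol\mu}$. On it, this operator acts as

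$$a\,\mathbf m\cdot\mathbf I\otimes|0\rangle\langle0|+1\otimes k,\qquad k=\begin{pmatrix}h_0&J^\dagger\\J&h_1\end{pmatrix}.$$

For each eigenvalue of $\mathbf m\cdot\mathbf I$, this is a rank one perturbation of $k$. If $\langle0|(z-k)^{-1}|0\rangle=1/w(z)$, the spectrum is thus exactly $G_5(w)=G$.

It remains to show that $\hat{\boldsymbol\mu}$ can be the low energy part of the moment of a spin 1/2. Let $\sigma_\alpha$ be the Pauli matrices. The Choi matrix of the unital map $S_\alpha\mapsto\hat\mu_\alpha/g_\alpha$ is unitarily equivalent to

$$\tfrac12-\sum_\alpha\sigma_\alpha\otimes\hat\mu_\alpha/g_\alpha .$$

If it is positive, the theorems of Choi and Stinespring [14] provide an isometry $U$, into the space of a spin 1/2 and an environment, such that $U^\dagger\mu_\alpha U=\hat\mu_\alpha$. Taking the Schur complement of the $\mathcal E_1$ block, and using $\sum_\alpha m_\alpha^2/g_\alpha^2\le m^2/g_z^2$, we find that positivity holds if

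$$\frac{J^\dagger J}{E_c^2}+\frac{2m}{g_z}\,|0\rangle\langle0|\le1 .\tag{16}$$

We then take $H=UhU^\dagger+\Delta(1-UU^\dagger)$. At fixed $z$, eliminating the high levels changes the low energy operator by $O(\|V\|^2/\Delta)$. The spectrum therefore converges weakly to $P$ as $\Delta\to\infty$, and its Lorentzian convolution converges uniformly.

For (i), take $\mathcal E_0=\mathbb C|0\rangle$ and $\mathcal E_1=L^2(\tau)$. Let $h_1$ be multiplication by $\omega$, and let $J|0\rangle$ be the constant function 1. The first relation in Eq. (14) gives the required resolvent, and Eq. (16) reduces to Eq. (13).

For (ii), note that $\varphi$ is odd and maps the positive axis onto $(2am,\infty)$. Hence $Q$ is symmetric and is supported in $[-E,E]$, and $w(E_c)>2am$. Let $k$ be multiplication by $\omega$ on $L^2(Q)$, let $|0\rangle=1$, and let $\mathcal E_0$ and $\mathcal E_1$ be the even and odd functions. Then $h_0=h_1=0$ and $\|J\|<E_c$. Equation (16) is equivalent to

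$$\frac{2m}{g_z}\,\langle0|(1-k^2/E_c^2)^{-1}|0\rangle=\frac{2m}{g_z}\,\frac{E_c}{w(E_c)}\le1 ,$$

which holds because $E_c<ag_z$. Finally, replacing $h=0$ by $\varepsilon(1-|0\rangle\langle0|)$ makes $|0\rangle$ the unique ground state and changes $G$ by at most $\varepsilon/\eta^2$. This completes the proof.

### C. The lineshape at 0.036 K

We check Eq. (12) for the lineshape (2), with $\nu=4/3$. By the maximum principle, it is enough to take $z=x$ real. With $y=x^2$,

$$|F_E|^2=\frac{81y^3-360y^2+1552y+576}{81y^2-36y+1156},$$

$$|F_T|^2=\frac{729y^4-3402y^3+20601y^2-13976y+41616}{729y^3-486y^2+13473y+29584}.$$

For $y\le1/4$, these give $|F_E|^2\ge0.498+y$ and $|F_T|^2\ge1.40-1.2y$. The resulting bound on $0.4/|F_E|+0.6/|F_T|$ is convex in $y$, and its end values are 1.074 and 1.035.

For $y\ge1/4$, we have $|F_E|^2\ge0.74$, because the numerator minus 0.74 times the denominator is increasing and is positive at $y=1/4$. We also have $|F_T|\ge1$, because its numerator minus its denominator equals

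$$(27y^2-76.5y+44)^2+(12858.75y^2-20717y+10096),$$

and the last quadratic has no real zero. The sum is then below 1.07.

Thus $|G_{\rm fit}|\le1.08/\omega_0$, and Eq. (12) holds for $m\le0.63$. With $\sigma^2=2\omega_0^2$, the left side of Eq. (13) increases over this range and stays below 0.999. By (i), the relaxation lineshape of Ref. [2] is reproduced with any static moment up to **0.63 μ_B**, in any direction. Placing one copy of the construction on each site gives the moment pattern of Ref. [6].

For an equilibrium example, take a flat line of half-width 600 MHz (8.8 mm/s). Its height is within 15% of that of Eq. (2), and it has no hyperfine structure. The second condition in Eq. (12) holds up to $m=0.67$. By (ii), this line is produced by a ground state with a moment of 0.61 μ_B and arbitrarily slow low energy fluctuations.

The width in this example arises because the three components of the slow moment do not commute. Even when they are constant in time, they do not act as a classical field. The usual criterion, that an unresolved line requires a rate above about 3×10⁸ s⁻¹ [2], therefore does not hold for a general quantum magnet.

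## V. Discussion and conclusions

The analysis of Ref. [2] obtained a moment and a rate from a classical jump model. Equation (4) relates the line to the local fluctuation spectrum for any dynamics, including the action of the nucleus on the ion. It applies to any $0\to2$ transition with magnetic coupling to a Kramers doublet, and its constant is optimal in the isotropic case.

For Yb₃Ga₅O₁₂, the existence of a large slow moment survives the removal of the model. If the samples of Refs. [2] and [6] were in the same state, the non-Bragg weight below 45 μeV exceeds the Bragg weight. The reduction of the ordered moment cannot then come only from zero point motion in modes at or above the lowest one resolved in Ref. [5]. The additional weight may be dynamic, or frozen without long range order. It may be the continuation of the nearly elastic diffuse scattering seen above the transition [4,5].

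The absence of static order does not survive the removal of the model, since the same lineshape is compatible with the moment measured by neutrons. An unresolved line alone does not establish a minimum fluctuation rate either.

These conclusions have limits. Equation (4) and statements (i) and (ii) are exact, but the numerical values rest on the published fit and not on the raw counts. The limit 0.63 μ_B is a sufficient one, and its margin over 0.61 μ_B is smaller than the uncertainty of the fit. The states of Sec. IV are counterexamples and are not derived from the dipolar Hamiltonian of the garnet. We have not treated the muon results [3].

In addition, the state which reproduces Eq. (2) is stationary but not thermal, and it does not include the shift $\delta$. No state at finite temperature gives Eq. (2) exactly. In equilibrium $\int e^{-\omega/T}P(d\omega)$ is a finite ratio of partition functions [15], whereas Eq. (2) has algebraic tails.

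Since $\gamma(z)$ is obtained by integrating the measured absorption, a spectrum recorded over a wide velocity range would allow both sides of Eq. (4) to be used. This would bracket the local fluctuation spectrum of the ordered phase with a resolution of about 10 μeV.
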